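\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eqd}{\stackrel{{\rm d}}{=}}
\newcommand{\proof}{\noindent \textbf{Proof. }}
\def\bbE{{\mathbb{E}}}
\def\bbP{{\mathbb{P}}}
\def\Var{{\mathrm{Var}}}
\def\Z{\mathbb{Z}}
\def\eps{{\varepsilon}}

\begin{document}

\title{A short proof of logarithmic speeds for one-dimensional perturbed random walk in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Menshikov and Wade proved that a random walk on $\Z^+$ whose environment is a
vanishing random perturbation of Sinai's regime, or of the simple random walk,
can travel only a power of $\log t$ in time $t$. We give a short proof of all
their speed theorems. It rests on a two-sided inequality for the largest rise
of a sum of independent variables, obtained by optional stopping from the
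function $e^x-1-x$. No strong approximation, Brownian computation, iterated
logarithm law or concentration inequality is needed. The null-recurrent bounds
come out sharper than the original ones, and in the transient case the argument
gives exact asymptotics, with the constant found by Gallesco, Popov and
Sch\"utz in a related model.
\end{abstract}

\section{Introduction}
\label{int}

A random walk in Sinai's regime \cite{sinai} covers a distance of about
$(\log t)^2$ in time $t$. Menshikov and Wade \cite{mw2} showed that
environments with a power-law perturbation can replace the exponent $2$ by any
$\beta>1$, and that the walk can be transient and still logarithmically slow.
The purpose of this paper is to give an elementary and self-contained proof of
their results.

An \emph{environment} is a sequence $\omega=(p_0,p_1,\ldots)$ in $(0,1)$; put
$q_n:=1-p_n$. Given $\omega$, let $(\eta_t)$ be the Markov chain on
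$\Z^+=\{0,1,2,\ldots\}$ that starts at a fixed site $r$ and moves from $n$ to
$n+1$ with probability $q_n$, and to $\max\{n-1,0\}$ with probability $p_n$.
Its law is $P$, with expectation $E$.

The environment of \cite{mw1,mw2} is as follows. Fix $\delta\in(0,1/2)$ and
$\alpha>0$. Under $\bbP$, let $(\xi_n,Y_n)$, $n\geq1$, be i.i.d.\ vectors in
$[\delta,1-\delta]\times[-1,1]$, whose two coordinates may be dependent. Let
$p_0=1/2$, and for $n\geq1$ let $p_n$ be the point of $[\delta/2,1-\delta/2]$
nearest to $\xi_n+Y_nn^{-\alpha}$. Put
\[
\zeta_n:=\log\frac{\xi_n}{1-\xi_n},\quad Z_n:=\frac{Y_n}{\xi_n(1-\xi_n)},\quad
\lambda:=\bbE[Z_1],\quad v:=\Var[\zeta_1].
\]
\emph{We assume throughout that $\bbE[\zeta_1]=0$.} Then either $v>0$
(equivalently, $\Var[\xi_1]>0$) and Sinai's regime is being perturbed, or
$\xi_1\equiv1/2$ and the simple random walk is being perturbed. Below, `a.e.'
refers to $\bbP$ and `a.s.' to $P$, and $f\sim g$ means $f/g\to1$. The most
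delicate result of \cite{mw2} is the following.

\begin{theorem}
\label{old}
{\rm \cite[Theorem 3]{mw2}} Suppose $v>0$, $\lambda<0$ and
$\alpha\in(0,1/2)$. For a.e.\ $\omega$ and any $\eps>0$, a.s., for all large $t$,
\[
(\log\log t)^{-(1/\alpha)-\eps}<\frac{\eta_t}{(\log t)^{1/\alpha}}
<(\log\log t)^{(2/\alpha)+\eps}.
\]
\end{theorem}

The proofs in \cite{mw2} estimate expected hitting times case by case. They use
Sakhanenko's strong approximation, Feller's iterated logarithm law, Hirsch's
lower bounds for maxima and two extensions of them, and the Azuma--Hoeffding
inequality. The closest later work is by Gallesco, Popov and Sch\"utz
\cite{gps}. They found the exact transient asymptotics for a continuous-time
walk in which $\log(p_n/q_n)$ is an i.i.d.\ centred variable with exponential
moments, minus a constant multiple of $n^{-\alpha}$. Their proof uses the
Koml\'os--Major--Tusn\'ady coupling, the law of the maximal draw-up of a drifted
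Brownian motion at an exponential time, and confinement estimates from
\cite{fgp}.

Our proof has two steps. First, up to a negligible error, $\log t$ equals the
largest rise of the potential over the sites visited by time $t$
(Lemma~\ref{hit}). This principle is well known: see \cite[Lemma 4.1]{hushi}
and \cite{singh}. We derive it from the hitting-time martingale used in
\cite{mw2} (compare \cite{cmp}) and a reversibility bound of the kind used in
\cite{fgp,gps}.

Second, we have to estimate that largest rise, and this is where the
simplification lies. The rise is the maximum of a Markov chain \emph{in the
space variable}, namely Lindley's recursion \cite{lindley}, and one Lyapunov
function for this chain bounds it from both sides (Lemma~\ref{rise}). The chain
is also Page's cumulative sum statistic \cite{page}. The function $e^x-1-x$ is
familiar from run-length calculations for that statistic
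\cite{siegmund,moust}, and related martingale arguments appear in
\cite{kennedy,bm}. Lemma~\ref{rise} adapts this idea to increments that are not
identically distributed.

Only textbook facts are used without proof: optional stopping, the first
Borel--Cantelli lemma, Fatou's lemma, Doob's $L^2$ inequality, Kolmogorov's
criterion for the strong law, and basic Markov chain theory.

\section{Main results}
\label{results}

\subsection{Perturbation of Sinai's regime}

Besides weak perturbations, the first result covers perturbations of any
strength that satisfy the balance condition
\begin{equation}
\label{bal}
Y_1/\xi_1\eqd -Y_1/(1-\xi_1).
\end{equation}

\begin{theorem}
\label{null}
Suppose $v>0$, and that either $\alpha\geq1/2$ or (\ref{bal}) holds. There is a
constant $C<\infty$ such that for a.e.\ $\omega$, a.s.,
\[
\limsup_{t\to\infty}\frac{\eta_t}{(\log t)^2\log\log\log t}\leq C,\qquad
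\limsup_{t\to\infty}\frac{\eta_t}{(\log t)^2}>0.
\]
\end{theorem}

This implies Theorems 2 and 4 of \cite{mw2}. There the upper bound is
$(\log t)^2$ times $(\log\log t)^{2+\eps}$, or $(\log\log t)^{4+\eps}$ when
$\alpha=1/2$ and $\lambda\neq0$. The lower bound there, valid infinitely often,
is $(\log t)^2(\log\log\log t)^{-1-\eps}$.

\begin{theorem}
\label{trans}
Suppose $v>0$, $\lambda<0$ and $\alpha\in(0,1/2)$. For a.e.\ $\omega$, a.s., as
$t\to\infty$,
\[
\eta_t\sim\left(\frac{2\alpha|\lambda|}{(1-2\alpha)v}\cdot
\frac{\log t}{\log\log t}\right)^{1/\alpha}.
\]
\end{theorem}

Theorem~\ref{old} is an immediate consequence. The constant is the one obtained
in \cite{gps}.

\begin{theorem}
\label{erg}
Suppose $v>0$, $\lambda>0$ and $\alpha\in(0,1/2)$. For a.e.\ $\omega$ the walk
is ergodic, its stationary distribution satisfies
$\log\pi_n\sim-\frac{\lambda}{1-\alpha}n^{1-\alpha}$, and a.s.,
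\[
\limsup_{t\to\infty}\frac{\eta_t}{(\log t)^{1/(1-\alpha)}}
=\left(\frac{1-\alpha}{\lambda}\right)^{1/(1-\alpha)}.
\]
\end{theorem}

This combines Theorems 5 and 6 of \cite{mw2}.

\subsection{Perturbation of the simple random walk}

When $\xi_1\equiv1/2$ we have $\zeta_1=0$ and $Z_1=4Y_1$, and (\ref{bal}) says
that $Y_1$ is symmetric.

\begin{theorem}
\label{srw}
Suppose $\xi_1\equiv1/2$ and $\Var[Y_1]>0$.
\begin{itemize}
\item[(i)] Let $Y_1\eqd-Y_1$ and $\alpha\in(0,1/2)$, and put
$\beta:=2/(1-2\alpha)$. There is a constant $C<\infty$ such that for a.e.\
$\omega$, a.s.,
\[
\limsup_{t\to\infty}\frac{\eta_t}{(\log t)^\beta(\log\log\log t)^{\beta/2}}\leq C,
\qquad \limsup_{t\to\infty}\frac{\eta_t}{(\log t)^\beta}>0.
\]
\item[(ii)] If $\bbE[Y_1]>0$ and $\alpha\in(0,1)$, the conclusions of
Theorem~\ref{erg} hold with $\lambda=4\bbE[Y_1]$.
\end{itemize}
\end{theorem}

Part (i) implies Theorem 7 of \cite{mw2}, where $(\log t)^\beta$ is multiplied
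by $(\log\log t)^{\beta+\eps}$ in the upper bound and by
$(\log\log\log t)^{-(\beta/2)-\eps}$ in the lower bound. Part (ii) combines
Theorems 8 and 9 of \cite{mw2}.

\subsection{Further remarks}

In Sinai's regime itself, the upper bound in Theorem~\ref{null} has the correct
order, by \cite[Theorem 1.3]{hushi}. We have not tried to match it from below in
Theorems~\ref{null} and \ref{srw}(i). For a different perturbation, Hryniv,
Menshikov and Wade \cite{hmw} obtain a lower bound of order
$(\log t)^2\log\log\log t$ from Chung's iterated logarithm law. Like them, we
exploit the fact that the environment need only be favourable along a
subsequence. Finally, we keep the boundedness assumptions of \cite{mw2}, so the
unbounded environments allowed in \cite{gps} are not treated here.

\section{Preliminaries}
\label{prelim}

\subsection{The largest rise of a sum of independent variables}

Let $F(x):=e^x-1-x$. This function is nonnegative, vanishes at $0$ and
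increases on $[0,\infty)$.

\begin{lemma}
\label{rise}
Let $X_1,\ldots,X_n$ be independent, with $|X_k|\leq b$. Let $h>0$, and put
\[
R:=\max_{0\leq i\leq j\leq n}\sum_{k=i+1}^jX_k,\qquad
\Sigma:=\sum_{k=1}^n\bbE[F(X_k)].
\]
\begin{itemize}
\item[(i)] If $\bbE[e^{X_k}]\leq1$ for all $k$, then
$F(h)\,\bbP[R\geq h]\leq\Sigma$.
\item[(ii)] If $\bbE[e^{X_k}]\geq1$ for all $k$, then
$\Sigma\,\bbP[R<h]\leq F(h+2b)$.
\end{itemize}
\end{lemma}

\proof
Let $W_0:=0$ and $W_k:=\max\{W_{k-1}+X_k,0\}$. By induction
$W_j=\max_{0\leq i\leq j}\sum_{k=i+1}^jX_k$, so $R=\max_jW_j$. Let $N$ be the
first $k$ with $W_k\geq h$, or $N:=n$ if there is none. Put
$\Sigma_k:=\sum_{l\leq k}\bbE[F(X_l)]$. Expanding the exponentials gives
\begin{equation}
\label{id}
\bbE[F(w+X_k)]-F(w)-\bbE[F(X_k)]=(e^w-1)(\bbE[e^{X_k}]-1).
\end{equation}
For $w\geq0$ the right side is $\leq0$ in case (i) and $\geq0$ in case (ii).

(i) Since $F\geq0=F(0)$, we have $F(W_k)\leq F(W_{k-1}+X_k)$. By (\ref{id}),
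$F(W_k)-\Sigma_k$ is a supermartingale. Stopping at $N$ gives
\[
F(h)\,\bbP[R\geq h]\leq\bbE[F(W_N)]\leq\bbE[\Sigma_N]\leq\Sigma.
\]

(ii) Since $W_k+b\geq W_{k-1}+b+X_k\geq0$, we have
$F(W_k+b)\geq F(W_{k-1}+b+X_k)$. By (\ref{id}), $F(W_k+b)-\Sigma_k$ is a
submartingale. Moreover $W_N\leq h+b$, and $N=n$ on $\{R<h\}$. Hence
\[
F(h+2b)\geq\bbE[F(W_N+b)]\geq\bbE[\Sigma_N]\geq\Sigma\,\bbP[R<h].\qquad\square
\]

\subsection{Hitting times}

In this subsection $\omega$ is any fixed environment with values in
$[\delta/2,1-\delta/2]$. Define the potential $V$ and its largest rise $H$ by
\[
x_k:=\log\frac{p_k}{q_k},\quad V(n):=\sum_{k=1}^nx_k,\quad
H(l,n):=\max_{l\leq i\leq j\leq n}\big(V(j)-V(i)\big),
\]
and $H(n):=H(0,n)$. Since $|x_k|\leq B:=\log(2/\delta)$,
\begin{equation}
\label{lip}
0\leq H(n+1)-H(n)\leq B,\qquad 0\leq H(n)-H(l,n)\leq Bl.
\end{equation}
The measure $\mu_n:=e^{-V(n)}/q_n$ is reversible for the walk, because
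\begin{equation}
\label{rev}
\mu_nq_n=e^{-V(n)}=\mu_{n+1}p_{n+1}\qquad(n\geq0).
\end{equation}
Let $\tau_n$ be the hitting time of $n$, let $M_t:=\max_{s\leq t}\eta_s$, and
write $P_i$ for the law of the walk started at $i$.

\begin{lemma}
\label{hit}
A.s., $M_t\to\infty$ and $\log t=H(M_t)+O(\log M_t)$ as $t\to\infty$.
\end{lemma}

\proof
Let $T(n):=\sum_{j=0}^{n-1}e^{V(j)}\sum_{i=0}^j\mu_i$. By (\ref{rev}),
\[
q_n\big(T(n+1)-T(n)\big)-p_n\big(T(n)-T(n-1)\big)
=\frac1{\mu_n}\Big(\sum_{i\leq n}\mu_i-\sum_{i<n}\mu_i\Big)=1,
\]
where the $p_n$ term is absent for $n=0$. So $T(\eta_t)-t$ is a martingale.
For $n>r$, stopping at $\min\{\tau_n,t\}$ and letting $t\to\infty$ gives
\begin{equation}
\label{up}
E[\tau_n]\leq T(n)\leq(2/\delta)\,n^2e^{H(n)}.
\end{equation}
In particular $M_t\to\infty$ a.s.

Next choose $r\leq i\leq j\leq n$ with $V(j)-V(i)=H(r,n)$. To reach $n$ the
walk must travel from $i$ to $j$. By reversibility,
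$P_i[\eta_s=j]=(\mu_j/\mu_i)P_j[\eta_s=i]\leq\mu_j/\mu_i$. Using (\ref{lip}), we
get for real $u\geq1$
\begin{equation}
\label{low}
P[\tau_n\leq u]\leq\sum_{0\leq s\leq u}P_i[\eta_s=j]\leq2u\,\frac{\mu_j}{\mu_i}
\leq\frac4\delta\,e^{Br}\,u\,e^{-H(n)}.
\end{equation}
The final bound also holds for $0<u<1$, as $\tau_n\geq1$.

By (\ref{up}), (\ref{low}) and Markov's inequality, the event
$n^{-2}e^{H(n)}\leq\tau_n\leq n^4e^{H(n)}$ fails with probability $O(n^{-2})$.
So a.s.\ it holds for all large $n$. The lemma follows from
$\tau_{M_t}\leq t<\tau_{M_t+1}$ and (\ref{lip}). $\square$\\

In the transient case we also need the walk to stay near its maximum.

\begin{lemma}
\label{back}
If $V(n)\sim-an^\kappa$ for some $a,\kappa>0$, then $\eta_t\sim M_t$ a.s.
\end{lemma}

\proof
Let $G(n):=\sum_{j\geq n}e^{V(j)}<\infty$. For $n\geq1$ we have
$q_ne^{V(n)}=p_ne^{V(n-1)}$, so $G(\eta_t)$ is a bounded positive martingale
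until the walk hits $0$. Hence, for $l<n$,
\[
P_n[\tau_l<\infty]\leq\frac{G(n)}{G(l)}\leq\sum_{j\geq n}e^{V(j)-V(l)}.
\]
Fix $\rho\in(0,1)$ and take $l=\lfloor\rho n\rfloor$. With
$c:=a(1-\rho^\kappa)/2$, for large $n$ we have $V(j)-V(l)\leq-cj^\kappa$ for all
$j\geq n$. These probabilities are therefore summable in $n$. So a.s., for all
large $n$, the walk does not visit $\lfloor\rho n\rfloor$ after time $\tau_n$.
Taking $n=M_t$ gives $\rho M_t<\eta_t\leq M_t$ for all large $t$, and $\rho$ was
arbitrary. $\square$

\section{Proofs of main results}
\label{proofs}

The $x_k$ are independent under $\bbP$. For $k$ beyond a deterministic index we
have $p_k=\xi_k+Y_kk^{-\alpha}$, so that
\begin{align}
x_k&=\zeta_k+\log\Big(1+\frac{Y_k}{\xi_k}k^{-\alpha}\Big)
-\log\Big(1-\frac{Y_k}{1-\xi_k}k^{-\alpha}\Big)\label{exact}\\
&=\zeta_k+Z_kk^{-\alpha}+O(k^{-2\alpha}),\label{taylor}
\end{align}
with a deterministic implied constant. Thus
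\begin{equation}
\label{mom}
\bbE[x_k]=\lambda k^{-\alpha}+O(k^{-2\alpha}),\qquad\bbE[x_k^2]\to v.
\end{equation}
Under (\ref{bal}) the two logarithms in (\ref{exact}) have the same law, so
$\bbE[x_k]=0$ for large $k$.

Kolmogorov's criterion says that if $0<b_k\uparrow\infty$ and
$\sum_k\Var[x_k]/b_k^2<\infty$, then $(V(n)-\bbE[V(n)])/b_n\to0$ for a.e.\
$\omega$. It applies with $b_k=k^{1-\alpha}$ if $\alpha<1/2$. It also applies if
$\xi_1\equiv1/2$ and $\alpha<1$, since then $\Var[x_k]=O(k^{-2\alpha})$. So in
Theorems~\ref{trans}, \ref{erg} and \ref{srw}(ii), for a.e.\ $\omega$,
\begin{equation}
\label{lln}
V(n)\sim\frac{\lambda}{1-\alpha}\,n^{1-\alpha}.
\end{equation}

\subsection{Proof of Theorem \ref{trans}}

Put $c_*:=2|\lambda|/v$ and $K:=(1-2\alpha)/c_*$. We show that, for a.e.\
$\omega$,
\begin{equation}
\label{Htrans}
H(n)\sim Kn^\alpha\log n.
\end{equation}
Fix $c>0$ and $\eps\in(0,1-2\alpha)$. We apply Lemma~\ref{rise} to
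$X_k=\theta x_k$, where $\theta:=cn^{-\alpha}$. By Taylor's theorem and
(\ref{mom}), as $k\to\infty$, uniformly in $n\geq k$,
\begin{align*}
\bbE[F(X_k)]&=\tfrac12v\theta^2(1+o(1)),\\
\bbE[e^{X_k}]-1=\bbE[X_k]+\bbE[F(X_k)]
&=\tfrac12v\theta k^{-\alpha}\big(c(k/n)^\alpha-c_*+o(1)\big).
\end{align*}

If $c<c_*$, there is a fixed $k_0$ such that $\bbE[e^{X_k}]\leq1$ whenever
$k_0<k\leq n$. For this range of $k$ we have $\Sigma=O(n^{1-2\alpha})$, and
Lemma~\ref{rise}(i) gives
\[
\bbP\big[\theta H(k_0,n)\geq(1-2\alpha+\eps)\log n\big]=O(n^{-\eps}).
\]

If $c>c_*$, choose $\rho\in(0,1)$ with $c\rho^\alpha>c_*$. For large $n$ we have
$\bbE[e^{X_k}]\geq1$ whenever $\rho n<k\leq n$. For this range of $k$, $\Sigma$
is at least a positive constant times $n^{1-2\alpha}$, and
Lemma~\ref{rise}(ii) with $b=cB$ gives
\[
\bbP\big[\theta H(n)<(1-2\alpha-\eps)\log n\big]=O(n^{-\eps}).
\]

Both bounds are summable along $n=l^d$, $l=1,2,\ldots$, for any integer
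$d>1/\eps$. Consecutive terms of this sequence have ratio tending to $1$. So the
Borel--Cantelli lemma and (\ref{lip}) show that, for a.e.\ $\omega$, the ratio
$H(n)/(n^\alpha\log n)$ has upper limit at most $(1-2\alpha+\eps)/c$ when
$c<c_*$, and lower limit at least $(1-2\alpha-\eps)/c$ when $c>c_*$. Letting
$c\to c_*$ and $\eps\to0$ along sequences proves (\ref{Htrans}).

Lemma~\ref{hit} now gives $\log t\sim KM_t^\alpha\log M_t$. Taking logarithms,
$\log\log t\sim\alpha\log M_t$, and therefore
\[
M_t^\alpha\sim\frac{\alpha}{K}\cdot\frac{\log t}{\log\log t}.
\]
Finally, $\eta_t\sim M_t$ by (\ref{lln}) and Lemma~\ref{back}. $\square$

\subsection{Proofs of Theorems \ref{null} and \ref{srw}(i)}

Let $\gamma:=0$ in Theorem~\ref{null} and $\gamma:=\alpha$ in
Theorem~\ref{srw}(i), and put $\kappa:=\frac12-\gamma>0$. In both cases,
(\ref{taylor}), (\ref{mom}) and the remark after (\ref{mom}) provide positive
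constants $c_0,C_0$ such that, for large $k$,
\begin{equation}
\label{hyp}
|x_k|\leq C_0k^{-\gamma},\qquad\bbE[x_k^2]\geq c_0k^{-2\gamma},\qquad
|\bbE[x_k]|\leq C_0k^{-\gamma-1/2}.
\end{equation}

\emph{Upper bound.} Let $J:=\lceil2\log\log n\rceil$ and
$m:=\lfloor n/(2J)\rfloor$, and choose $J$ disjoint blocks of $m$ consecutive
integers in $(n/2,n]$. Put $X_k:=\theta x_k$ with $\theta:=An^\gamma m^{-1/2}$,
where $A>0$ is a constant. For large $n$ and $k\in(n/2,n]$ we have $|X_k|\leq1$.
Since $F(x)\geq x^2/3$ on $[-1,1]$ and $m\leq n$, (\ref{hyp}) gives
\[
\bbE[F(X_k)]\geq c_1A^2/m,\qquad|\bbE[X_k]|\leq C_1A/m,
\]
with $c_1,C_1>0$ independent of $A$ and $n$. Fix $A$ so large that
$c_1A^2\geq\max\{C_1A,\,eF(3)\}$. Then $\bbE[e^{X_k}]\geq1$, and each block has
$\Sigma\geq eF(3)$. By Lemma~\ref{rise}(ii) with $h=b=1$, each block has $R<1$
with probability at most $1/e$. The blocks are independent, so
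\[
\bbP[H(n)<1/\theta]\leq e^{-J}\leq(\log n)^{-2}.
\]
This is summable along powers of $2$, and $H$ is nondecreasing. Hence there is a
constant $c_2>0$ such that, for a.e.\ $\omega$ and all large $n$,
\[
H(n)\geq2c_2\,n^\kappa(\log\log n)^{-1/2}.
\]
By Lemma~\ref{hit}, a.s.\ $\log t\geq c_2M_t^\kappa(\log\log M_t)^{-1/2}$ for
large $t$. In particular $\log M_t=O(\log\log t)$, so eventually
$\log\log M_t\leq2\log\log\log t$ and
\[
\eta_t\leq M_t\leq\big(c_2^{-1}\,(2\log\log\log t)^{1/2}\log t\big)^{1/\kappa}.
\]

\emph{Lower bound.} We have $H(n)\leq2\max_{k\leq n}|V(k)|$. Doob's $L^2$
inequality and (\ref{hyp}) therefore give
\[
\bbE[H(n)]\leq2\sum_{k\leq n}|\bbE[x_k]|
+4\Big(\sum_{k\leq n}\Var[x_k]\Big)^{1/2}=O(n^\kappa).
\]
By Fatou's lemma, $\liminf_nH(n)/n^\kappa<\infty$ for a.e.\ $\omega$. At
$t=\tau_n$, $n>r$, we have $\eta_t=M_t=n$. So Lemma~\ref{hit} gives
$\liminf_n n^{-\kappa}\log\tau_n<\infty$ a.s., and hence
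$\limsup_t\eta_t/(\log t)^{1/\kappa}>0$.

Since $1/\kappa$ equals $2$ in Theorem~\ref{null} and $\beta$ in
Theorem~\ref{srw}(i), both results follow. $\square$

\subsection{Proofs of Theorems \ref{erg} and \ref{srw}(ii)}

Here (\ref{lln}) reads $V(n)\sim an^{1-\alpha}$ with
$a:=\lambda/(1-\alpha)>0$. So $\sum_n\mu_n<\infty$, the walk is ergodic, and
$\pi$ is proportional to $\mu$. This gives
$\log\pi_n=-V(n)+O(1)\sim-an^{1-\alpha}$.

Also $\inf V>-\infty$ and $V(n)\leq H(n)\leq\max_{j\leq n}V(j)-\inf V$, so
$H(n)\sim an^{1-\alpha}$. Lemma~\ref{hit} gives
$M_t\sim(a^{-1}\log t)^{1/(1-\alpha)}$ a.s. It remains to note that
$\eta_t\leq M_t$ for all $t$, with equality infinitely often. $\square$

\end{document}
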